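\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\Ca}{\mathcal C}
\newcommand{\He}{\mathcal H}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}

\title[The Cartier operator and maximal curves]
{The Cartier operator characterizes maximal curves of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $q=p^n$. The $n$th iterate of the Cartier operator vanishes on
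every maximal curve over $\F_{q^2}$. We prove a converse in large
genus. If this iterate has rank $m$ on a curve of genus at least
$c(m+1)^2q^{5/3}$ over an algebraically closed field, where $c$ is an
absolute constant, then the curve descends to a maximal curve over
$\F_{r^2}$ for some $r\mid q$. In particular $m=0$. By a theorem of Ma
and Wang, the curve is then a Galois quotient of a Hermitian curve, and
the exponent $5/3$ is optimal for this conclusion. For each fixed
positive rank, the genus bounds of Re and Zhou are lowered from order
$p^2$ to order $p^{5/3}$. The proof recovers the Frobenius morphism
from one Weierstrass non-gap at a general point.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $X$ be a smooth, projective, irreducible curve of genus $g$ over an
algebraically closed field $k$ of characteristic $p>0$. For a power $r$
of $p$, we say that $X$ has a \emph{maximal model} over $\F_{r^2}$ if it
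is the base change of a curve over $\F_{r^2}$ with
\[
 r^2+1+2gr
\]
rational points. The basic examples are the Hermitian curve
$\He_r\colon y^r+y=x^{r+1}$ and its Galois quotients.

Let $\Ca$ be the Cartier operator on regular differentials, and put
$q=p^n$. Garcia and Tafazolian~\cite[Theorem~3.3]{GT} proved that a
maximal curve over $\F_{q^2}$ satisfies $\Ca^n=0$. Almeida Filho,
Tafazolian and Vieira~\cite{ATV} completed the genus spectrum over
$\F_{64}$ by studying the curves of genus five with $\Ca^3=0$. This
raises the question of how far the condition $\Ca^n=0$ is from
maximality. For $n=1$, it implies that $X$ has a maximal or a minimal
model over $\F_{p^2}$ and that $g\le p(p-1)/2$; see Ekedahl~\cite{Ek}.
For general $n$, it does not even force $X$ to be defined over a finite
field, since it holds for every curve of $p$-rank zero and genus at
most $n$.

Re~\cite{Re} showed that $\Ca^n=0$ implies $g\le q(q-1)/2$, and that
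\begin{equation}\label{eq:Re}
 g\le (m+1)\,\frac{p(p-1)}2+pm
\end{equation}
when $\Ca$ has rank $m$. For $m=1$, Zhou~\cite{Zh} improved this to
$g\le p+p(p-1)/2$. Our main result determines the curves in a wide
range below these quadratic bounds.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let
$q=p^n$ with $n\ge1$, and let $m$ be the rank of $\Ca^n$ on $X$. If
\[
 g\ge c\,(m+1)^2q^{5/3},
\]
then $X$ has a maximal model over $\F_{r^2}$ for some divisor $r$ of $q$.
Consequently, $m=0$ and $X$ is a Galois quotient of $\He_r$.
\end{theorem}

The last assertion uses the recent preprint of Ma and Wang~\cite{MW},
which classifies the \emph{maximal} curves in this range. The rest of
the theorem does not depend on that work. The Giulietti--Korchm\'aros
curve shows that the exponent $5/3$ cannot be lowered in the theorem as
stated. The constant $c$ is effective, but we have not computed it, and
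we obtain no information for small $q$.

The Cartier operator enters only through a missing order of vanishing.
We prove the following more general statement.

\begin{theorem}\label{thm:structural}
There is an absolute constant $c$ with the following property. Let
$q\ge2$ be any integer and let $E$ be an effective divisor on $X$.
Suppose that, for all but finitely many $P\in X$, no differential in
$H^0(K_X-E)$ vanishes to order exactly $q-1$ at $P$. If
\[
 g\ge c\,(q+\deg E)^2q^{-1/3},
\]
then $X$ has a maximal model over $\F_{r^2}$ for some power $r<2q$ of $p$.
\end{theorem}

For $E=0$, the first hypothesis says that $q$ is a Weierstrass non-gap
at a general point. No field of definition is given in advance, so we
have to construct a Frobenius morphism $\Phi$ for which the class of
$rP+\Phi(P)$ is independent of $P$.

We first place $X$ on a surface to which the functions with a pole of
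order $q$ at a moving point extend. Their polar curves cut out divisors
$rP+R(P)$, where $R$ is a correspondence of small degree. The missing
order restricts the components of $R$, and then forces these divisors
to be linearly equivalent. The resulting bilinear form defines a second
surface. On it we show that one component of $R$ is a Frobenius
morphism, and that there is no other component.

Several ideas come from earlier work. The passage from the rank of
$\Ca$ to linear systems is due to Re~\cite{Re}. Surfaces of small degree
containing a maximal curve were used in~\cite{KT}, and their osculating
sections are studied by height estimates in~\cite{MW}. We bound the
degree of a cover of surfaces as in Nori's weak Lefschetz
theorem~\cite{No}. Our use of Castelnuovo's bound for divisors
parametrized by an abelian variety is in the spirit of~\cite{AH}.

Section~\ref{sec:prelim} fixes the notation and gives estimates for
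correspondences. The surface is constructed in
Section~\ref{sec:surface}, and the linear equivalence in
Section~\ref{sec:equivalence}. Theorem~\ref{thm:structural} is proved in
Section~\ref{sec:frobenius}, and Theorem~\ref{thm:main} in
Section~\ref{sec:application}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:frobenius}, we assume the hypotheses
of Theorem~\ref{thm:structural}. We put
\[
 d=q+\deg E,\qquad \sigma=d^2/g.
\]
The constants implied by $O(\,\cdot\,)$ are absolute. We write $A=o(B)$
if $|A|\le\eta(c)B$, where $\eta$ depends on $c$ alone and tends to zero
as $c\to\infty$. We always take $c$ sufficiently large. Since
$\sigma\le q^{1/3}/c$, we have
\begin{equation}\label{eq:small}
 \sigma^3=o(q),\qquad \sigma^2d=o(g).
\end{equation}
A \emph{twist} of $X$ is a Frobenius twist $X^{(p^j)}$ with
$j\in\mathbb Z$. The hypotheses and the conclusion of
Theorem~\ref{thm:structural} are invariant under twisting.

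\subsection{Standard facts}

Castelnuovo's bound gives $g(W)\le e^2/\rho$ for a curve $W$ with a
birational linear series of degree $e$ and dimension $\rho$;
see~\cite[Chapter~7]{HKT}. Also $g(W)\le e^2$ if $k(W)$ is generated by
two functions of degree at most $e$.

Let $L/F$ be a finite separable field extension, and let $U,U'$ be
nonzero $F$-subspaces of $L$. Write $UU'$ for the span of the products,
and let $F'$ be the field $\{z\in L:zUU'\subseteq UU'\}$, called the
stabilizer. The linear Kneser theorem~\cite{HLX} states that
\begin{equation}\label{eq:Kneser}
 \dim_F UU'\ge\dim_FU+\dim_FU'-\dim_FF'.
\end{equation}

Suppose that two curves on a smooth surface have no common component,
and that both have contact at least $j$ with a third curve at one of
its smooth points. Then their local intersection number is at least
$j$. On normal surfaces we use Mumford's rational intersection
pairing~\cite[Examples~7.1.16 and~8.3.11]{Fu}. For effective divisors
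without common component it is a sum of nonnegative local terms, which
are the usual ones where one of the divisors is Cartier. It satisfies
the Hodge index theorem and the projection formula for finite morphisms.

\subsection{A family of functions}

\begin{lemma}\label{lem:pencils}
There are an irreducible curve $\Lambda$, a dominant map
$\lambda\mapsto P_\lambda$ from $\Lambda$ to $X$, and an algebraic
family of separating functions $f_\lambda\in H^0(E+qP_\lambda)$ with a
pole of order $q$ at $P_\lambda$. Two general members generate $k(X)$.
In particular, $\sigma\ge1$.
\end{lemma}
\begin{proof}
For general $P$, the hypothesis and Riemann--Roch give
$h^0(E+qP)>h^0(E+(q-1)P)$. Take $f$ in the first space and not in the
second. If $f=h^{p^i}$ with $h$ separating and $i>0$, replace $f$ by
$f+h$. The pairs $(P,f)$ with the required properties form a
constructible set, in which we choose $\Lambda$.

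Fix $\lambda$. There are only finitely many fields between
$k(f_\lambda)$ and $k(X)$. For each proper one, the fiber through a
general point $P_\mu$ contains a second point outside $E$. This point
is not a pole of $f_\mu$, so $f_\mu$ does not belong to that field.
Thus $k(f_\lambda,f_\mu)=k(X)$, and $g\le d^2$.
\end{proof}

\subsection{Correspondences}

Let $R$ be a divisor on a product $X_1\times X_2$ of curves. Write
$a(R)$ for its degree over $X_2$ and $b(R)$ for its degree over $X_1$.
It induces a homomorphism $\phi:J_{X_2}\to J_{X_1}$, with Rosati adjoint
$\phi^\dagger$. Put
\[
 \|R\|^2=2a(R)b(R)-R^2=\Tr(\phi^\dagger\phi),
\]
and let $|R|^2$ be the largest eigenvalue of $\phi^\dagger\phi$. By the
positivity of the Rosati involution, $\|\cdot\|$ and $|\cdot|$ are
seminorms. We have
\begin{equation}\label{eq:norms}
 \|R\|^2\le2\dim(\operatorname{im}\phi)\,|R|^2,
 \qquad |R|^2\le a(R)b(R)\quad\text{if }R\ge0.
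\end{equation}
The second inequality follows from $\pi_*\pi^*=\deg\pi$, applied to the
projections of each component, and from Cauchy--Schwarz.

We call $R$ a \emph{correspondence} if no component is a fiber. For an
irreducible correspondence $C$, write $a_C=a(C)$ and $b_C=b(C)$. At
least one of the two projections of $C$ is separable.

\begin{lemma}\label{lem:corr}
Let $X_1,X_2$ be twists of $X$.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item For a correspondence $R=\sum e_CC$ with $e_C\in\mathbb Z$,
\[
 -R^2\ge(2g-2)\sum e_C^2b_C
 -4d\Bigl(\sum|e_C|a_C\Bigr)\Bigl(\sum|e_C|b_C\Bigr).
\]
\item If $C$ is irreducible and $a_C=O(\sigma)$, then its two
projections have the same separable degree, denoted by $\alpha_C$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $f$ be a general linear combination of two generators of $k(X_1)$
given by Lemma~\ref{lem:pencils}. It is separating, has degree at most
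$2d$, and takes distinct values at the geometric points of the generic
fiber of $\operatorname{Supp}R\to X_2$. Hence $f\times1$ maps the
components $C$ birationally onto distinct curves
$\bar C\subset\PP^1\times X_2$. For $C\ne C'$ we obtain
\[
 0\le C\cdot C'\le\bar C\cdot\bar C'\le2d(a_Cb_{C'}+a_{C'}b_C).
\]
Adjunction and $p_a(C)\le p_a(\bar C)$ give
\begin{equation}\label{eq:adjunction}
 C^2+(2g-2)(a_C+b_C)=2p_a(C)-2\le(2g-2)a_C+4d\,a_Cb_C.
\end{equation}
These inequalities prove~(i).

For~(ii), replace one factor by a twist so that both projections become
separable. Their degrees $\alpha,\beta$ are the original separable
degrees. By symmetry, assume $\alpha\le\beta$; then $\alpha=O(\sigma)$.
Riemann--Hurwitz and~\eqref{eq:adjunction} give
$(g-1)(\beta-\alpha)\le2d\alpha\beta$. By~\eqref{eq:small}, this implies
first $\beta\le2\alpha$, and then $\beta-\alpha<1$.
\end{proof}

\section{A surface containing the curve}\label{sec:surface}

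The following construction will be used twice.

\begin{proposition}\label{prop:surface}
Let $W$ be a twist of $X$. Let $(f_\lambda)$ be an irreducible algebraic
family of separating functions on $W$ of degree $D=O(d)$, such that two
general members generate $k(W)$. Put $\tau=D^2/g\ge1$. Then there are a
smooth projective surface $S$ and morphisms
\[
 W\xrightarrow{\ \nu\ }S\xrightarrow{\ \pi\ }\PP^1\times\PP^1,
\]
where $\pi$ is generically finite and separable, and $\pi\nu$ is given
by two general members of the family. With $W_0=\nu(W)$ and
$H=\pi^*\OO(1,1)$, they have the following properties.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $H^2\le4\tau$, $\ K_S\cdot W_0\le O(\tau D)$, and
$\dim\Pic^0(S)=O(\tau^2)$.
\item For general $\lambda$, the function $f_\lambda$ is the restriction
of a rational function $\tilde f_\lambda$ on $S$ whose polar divisor
has $H$-degree $H^2$. These functions generate $k(S)$ over
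$k(\PP^1\times\PP^1)$.
\item $W_0^2\ge g$, the class $W_0-\frac g{5D}H$ is big, and $DH-W_0$ is
effective.
\end{enumerate}
\end{proposition}
\begin{proof}
By~\eqref{eq:small}, we have $\tau^2=o(D)$ and $\tau D=o(g)$.

\smallskip\noindent\emph{An equation of small degree.}
Let $f_1,f_2,f_3$ be general members, and let $A$ be the sum of their
polar divisors. Put
\[
 t=\lceil36\tau\rceil,\qquad
 \ell=\Bigl\lfloor\frac{g-1}{3Dt}\Bigr\rfloor\ge\frac g{6Dt}.
\]
Let $U$ be the span of $H^0(tA)$ over $F=k(f_1)$. There is a nonzero
$\omega\in H^0(K_W-\ell tA)$. The trace of a regular differential to
$\PP^1$ is zero, so the nonzero $F$-linear map $z\mapsto\Tr(z\omega)$
vanishes on $U^\ell$. Thus the stabilizer $F'$ of $U^\ell$ is a proper
subfield of $k(W)$.

The space $U'=F'U$ contains $1$ and generates $k(W)$, so
$\dim_FU'\ge2\dim_FF'$. Its first $\ell$ powers all have stabilizer
$F'$. By~\eqref{eq:Kneser}, $D\ge\frac\ell2\dim_FU'$, and hence
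$\dim_FU\le12t\tau$. Write $f_{1*}\OO(tA)=\bigoplus\OO(e_i)$. Exactly
$\dim_FU$ of the $e_i$ are nonnegative, and all are at most $3t$.
Therefore
\[
 h^0(tA)\le12t\tau(3t+1)<(t+1)^3.
\]
It follows that $G(f_1,f_2,f_3)=0$ for an irreducible polynomial $G$ of
degree at most $t$ in each variable.

Two coprime polynomials of this size meet in a curve of degree at most
$2t^2<D$ over each factor of $(\PP^1)^3$. Hence $G$ is unique up to a
scalar, and no nonzero partial derivative of $G$ vanishes on $W$. The
triple is general, so by symmetry $G$ has the same degree $s\le t$ in
each variable, and its partial derivatives are all zero or all nonzero.
They are nonzero because $G$ is not a $p$th power.

\smallskip\noindent\emph{Extending the functions.}
Fix $f_1,f_2$, and let $G_\lambda$ be the equation for
$f_1,f_2,f_\lambda$. Start with $S=\PP^1\times\PP^1$. Given
$(S,\pi,\nu)$ and a general $\lambda$, consider the divisor
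$G_\lambda=0$ in $S\times\PP^1$. It is \'etale over $S$ at the generic
point of $(\nu,f_\lambda)(W)$. Let $S^\sharp$ be its component through
that point.

If $S^\sharp\to S$ is birational, then $f_\lambda$ extends to $S$. Since
$G_\lambda$ has equal degrees in the three variables, the polar divisor
of the extension has $H$-degree $H^2$.

Otherwise, replace $S$ by the minimal resolution $S'$ of the
normalization of $S^\sharp$. The class $K_{S'}$ is the pullback of
$\omega_{S^\sharp}$ minus an effective divisor lying over the singular
locus. Adjunction in $S\times\PP^1$ therefore shows that
$K_S\cdot W_0$ increases by at most $3sD$, and that $(K_S\cdot H)/H^2$
increases by at most $2s$.

After $i\ge1$ replacements, $\deg\pi\ge2^{i-1}s$. Suppose that
$\deg\pi\le2\tau$ held before the last replacement. Then $is=O(\tau)$,
so $K_S\cdot W_0\le O(\tau D)$ and
\[
 W_0^2\ge2g-2-K_S\cdot W_0\ge g.
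\]
As $H\cdot W_0=2D$, the Hodge index theorem gives
$2\deg\pi=H^2\le4\tau$ again. Thus the process stops, and~(ii) holds.

We also have $K_S\cdot H\le O(\tau^2)$. The pullback $H_0$ of a general
$(1,1)$-curve is integral, of arithmetic genus $O(\tau^2)$. Since
$H_0^2>0$, it generates the Albanese variety of $S$. This proves~(i).
The class $W_0-\frac g{5D}H$ has positive square and positive
intersection with the nef curve $W_0$, so it is big. Finally,
$\pi(W_0)$ has bidegree $(D,D)$. This proves~(iii).
\end{proof}

\section{A linear equivalence}\label{sec:equivalence}

Apply Proposition~\ref{prop:surface} to the family of
Lemma~\ref{lem:pencils}. Here $q\le D\le d$ and $\tau\le\sigma$.
Put $X_0=\nu(X)$.

\subsection{The osculating curves}

\begin{lemma}\label{lem:family}
There are a power $r$ of $p$ with $q/(8\sigma)\le r<2q$, and an integral
divisor $T\subset S\times Y$, where $Y=X^{(r)}$, with the following
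properties. Its general fiber $Z_y\subset S$ is integral, and
\[
 (\nu\times1)^*T=\Delta+R+(\text{fibers of the form }\{x\}\times Y),
\]
where $\Delta$ is the graph of Frobenius $X\to Y$ and $R$ is an
effective correspondence. Moreover,
\begin{equation}\label{eq:ah}
 a(R)+H\cdot Z_y\le8\sigma r/q.
\end{equation}
\end{lemma}
\begin{proof}
Let $\Sigma\subset X$ consist of the support of $E$ and the points over
the singular locus of $X_0$. For general $\lambda$, put $P=P_\lambda$.
Let $Z$ be the polar divisor of $\tilde f_\lambda$, and let $Z'$ be a
general member of its pencil. Outside $\Sigma$,
\[
 \nu^*Z=qP+\min(\nu^*Z,\nu^*Z'),
\]
and the last term has degree at most $Z^2\le H^2\le4\sigma$ there.
Also $H\cdot Z\le4\sigma$.

For a component of $Z$, let $r$ be its contact with $X$ at $P$, let $a$
be its degree on $X\setminus(\Sigma\cup\{P\})$, and let $h$ be its
$H$-degree. By averaging, some component satisfies $r>0$ and
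$a+h\le8\sigma r/q$. As $P$ is general, $h\ge1$. Thus
$q/(8\sigma)\le r\le q+4\sigma<2q$. Moreover $a^2=o(r)$, and the
component has self-intersection at most $h^2=o(r)$.

Since $H$ is nef and big, these curves lie in finitely many algebraic
families. We may therefore choose a curve in the Hilbert scheme of $S$
whose general member is integral and has the above properties, with
fixed $r,a,h$ and with $P$ varying. Let $Y$ be the normalization of its
closure, and let $T$ be the universal divisor. No $Z_y$ contains $X_0$,
because $h<2D$.

Let $\Delta$ be the component of $(\nu\times1)^*T$ traced by the point
of contact, and let $e$ be its multiplicity. The curve $Z_y$ determines
$P$, since $a<r$. The point $P$ determines $Z_y$, since $Z_y^2<r$. Thus
both projections of $\Delta$ have separable degree one.

Differentiating a local equation of $T$ with respect to $y$ gives a
section of $\OO_{Z_y}(Z_y)$. It is nonzero for general $y$, because $Y$
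maps birationally into the Hilbert scheme. It vanishes at $P$, along
$X$, to order at least $r(e-1)/e$. Hence $e=1$, and $\Delta\to Y$ is
purely inseparable of degree $r>1$. The other projection is then
birational, which identifies $Y$ with $X^{(r)}$.
\end{proof}

Write $R=\sum e_CC$, $a=a(R)$ and $b=b(R)$. The class of $Z_y-Z_{y_0}$
defines a morphism $\psi:Y\to\Pic^0(S)$. Let $A$ be the abelian variety
generated by its image, and put $\gamma=\dim A=O(\sigma^2)$. The
homomorphism induced by $\Delta+R$ factors through $A$.

\begin{lemma}\label{lem:size}
We have
\begin{equation}\label{eq:size}
 \sum e_C^2b_C=(1+o(1))\,r.
\end{equation}
In particular, $b\le2r$ and $\sigma^2=o(b)$.
\end{lemma}
\begin{proof}
Let $\beta\ge b$ denote the sum. We have $\|\Delta\|^2=2gr$, while
\eqref{eq:norms} gives
\[
 \|\Delta+R\|^2\le4\gamma(r+ab)=o\bigl(g(r+b)\bigr).
\]
By Lemma~\ref{lem:corr}(i), $\|R\|^2\ge(2-o(1))g\beta$. Adjunction gives
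$C^2\ge-2g(a_C+b_C)$, so $\|R\|^2\le2ab+2g(\beta+a^2)$. Since
$a^2=o(r)$, the triangle inequality proves~\eqref{eq:size}. Finally,
$\beta\le ab$ and~\eqref{eq:ah} give $b\ge q/(16\sigma)$.
\end{proof}

\begin{lemma}\label{lem:orders}
Put $t=\lfloor g/(10D)\rfloor$. At a general point of $X$, the series
$|t\nu^*H|$ has every order $j\ge0$ with $j+1\le b/100$.
\end{lemma}
\begin{proof}
Let $\bar T$ be the image of $T$ in $(\PP^1\times\PP^1)\times Y$. Its
general fiber $\bar Z_y$ is integral, of degree $\bar h=O(\sigma)$ with
respect to $\OO(1,1)$. The map $T\to S$ has degree $b+1$ and is \'etale
at the generic point of $\Delta$. Hence $\bar T\to\PP^1\times\PP^1$ is
separable, of degree $\bar b=O(\sigma q)$. The $y$-derivative of its
equation is therefore a nonzero section of $\OO_{\bar T}(\bar T+K_Y)$.
The zero cycle of this section has $\OO(1,1)$-degree
\[
 \bar h(2\bar b+2g-2)\le3g\bar h.
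\]

This cycle contains the image of $C$, which has degree $2Db_C$, with
multiplicity at least $e_C-1$. The multiplicity is at least $e_C$ if
$C\to X$ is inseparable. By Lemma~\ref{lem:corr}(ii), the components
separable over $X$ contribute at most $a$ to $b=\sum e_Cb_C$. Thus
$3g\bar h\ge D(b-a)$, and so $t\bar h\ge b/50$.

Let $P$ be the point of contact of $Z_y$. Since $j+1\le r$, the
subscheme $(j+1)P$ lies on $\bar Z_y$. Its ideal sheaf twisted by
$\OO(t,t)$ has degree at least $t\bar h/2$. As $t\ge\bar h$, this exceeds
$2p_a(\bar Z_y)-2$, so the sheaf has no first cohomology. Every section
of $\OO_{\bar Z_y}(t,t)$ lifts to $\PP^1\times\PP^1$, again because
$t\ge\bar h$. Hence forms of bidegree $(t,t)$ surject onto
$\OO_{(j+1)P}$.
\end{proof}

\subsection{Consequences of the missing order}

Let $\tilde H_0$ be the normalization of the curve $H_0$ in the proof of
Proposition~\ref{prop:surface}. The restriction map
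$A\to J_{\tilde H_0}$ has finite kernel. Let $L$ be the pullback of a
theta divisor. It is ample on $A$. Put $M=\psi^*L$, so that
$2\deg M=\|T|_{\tilde H_0\times Y}\|^2$.

For a curve $C_0\subset S$ with normalization $\tilde C_0$, the number
\[
 \|T|_{\tilde C_0\times Y}\|^2=2(b+1)(Z_y\cdot C_0)-T^2\cdot(C_0\times Y)
\]
is nonnegative and linear in the class of $C_0$. By
Proposition~\ref{prop:surface}(iii) and~\eqref{eq:norms},
\begin{equation}\label{eq:M}
 \deg M\le\frac{5D}{2g}\|\Delta+R\|^2\le\frac{5d}g\,\gamma\,|\Delta+R|^2.
\end{equation}
Since $|\Delta+R|^2\le2(r+ab)=O(\sigma q)$, we get
$\deg M=O(\sigma^4)=o(g)$.

For general $x\in X$, let $T_x$ be the divisor of degree $b+1$ cut on
$\{x\}\times Y$ by $\Delta+R$. The component $C$ contributes $\alpha_C$
points, each with multiplicity
\[
 m_C=e_Cb_C/\alpha_C.
\]
Call $C$ \emph{large} if $m_C\ge b/100$, and \emph{small} if
$m_C\le4qb/g$.

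\begin{lemma}\label{lem:dichotomy}
Every component of $R$ is large or small. The sum $R_1$ of the small
components, with their multiplicities, satisfies $b(R_1)=O(\sigma^2)$.
Moreover, $\deg M=O(\gamma\sigma)$.
\end{lemma}
\begin{proof}
Suppose that $4qb/g<m_C<b/100$. Write $q-1=\ell m_C+j$ with
$0\le j<m_C$. Then $\ell(b+1)\le g/3$. Let $E'$ and $H'$ be the twists
to $Y$ of $E$ and $\nu^*H$, and fix a general $x_0\in X$. The divisor
\[
 E'+\ell T_{x_0}+2M+tH'
\]
has degree less than $g$. Subtracting it from $K_Y$ therefore leaves a
class containing an effective divisor $F_0$.

Let $(x,y)$ be a general point of $C$, so that $y\notin F_0$. By
Lemma~\ref{lem:orders}, some $F_1\in|tH'|$ has multiplicity $j$ at $y$.
The universal property of $\Pic(S)$ gives
$T_x-T_{x_0}\in\psi^*\Pic^0(A)$. Every line bundle algebraically
equivalent to $2L$ is base-point-free. Thus some
$F_2\in|2M+\ell(T_{x_0}-T_x)|$ avoids $y$. Now
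\[
 \ell T_x+F_0+F_1+F_2\in|K_Y-E'|
\]
has multiplicity $q-1$ at $y$, contrary to the hypothesis.

We have $\sum\alpha_C\le a$. Hence $b(R_1)\le4aqb/g=O(\sigma^2)$ and
$|R_1|^2\le4a^2qb/g=o(r)$. A large component has $m_C>a\ge e_C$, so it
is inseparable over $X$. It is therefore separable over $Y$, and
$a_C=\alpha_C$. Since $\sum m_C\alpha_C=b$, the sum of $a_C$ over the
large components is at most $100$. By~\eqref{eq:norms}
and~\eqref{eq:size},
\[
 |R-R_1|\le\sum_{C\text{ large}}e_C\sqrt{a_Cb_C}=O(\sqrt r).
\]
Thus $|\Delta+R|^2=O(q)$, and~\eqref{eq:M} gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:exact}
The correspondence $\Delta+R$ induces the zero homomorphism.
\end{proposition}
\begin{proof}
Suppose that $\gamma>0$. Let $Y_1$ be the normalization of $\psi(Y)$,
let $g_1$ be its genus, and let $\delta$ be the degree of $Y\to Y_1$.
The pullback of $3L$ defines a birational series on $Y_1$ of degree
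$3\deg M/\delta$.

This series has dimension at least $\gamma$. Indeed, for
$\Theta\in|L|$ and general $u,v\in A$, it contains the pullback of the
sum of translates $\Theta_u+\Theta_v+\Theta_{-u-v}$. Since $Y_1$
generates $A$, the class of $\Theta_u|_{Y_1}$ determines $u$ up to
finitely many choices.

The dimension is at most the degree, so $\delta=O(\sigma)$.
Castelnuovo's bound gives $g_1=O(\gamma\sigma^2/\delta^2)$. Consequently
\[
 \delta(2g_1+q)=O(\sigma^4+\sigma q)=o(g).
\]
Replacing $Y_1$ by a Frobenius twist, we may assume that $Y\to Y_1$ is
separable, of degree at most $\delta$. A complete series of degree
$2g_1+q$ on $Y_1$ has the order $q-1$ at every point. Its pullback to
$Y$ has this order at a general point, and has degree $o(g)$. After
adding a fixed effective divisor, it is contained in $|K_Y-E'|$. This
contradicts the hypothesis. Hence $A=0$.
\end{proof}

\section{The Frobenius correspondence}\label{sec:frobenius}

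By Proposition~\ref{prop:exact}, $\Delta+R$ is the divisor of a bilinear
form
\[
 B=\sum_{i=0}^Nu_i(x)v_i(y),
\]
where the $u_i$ and the $v_i$ are independent sections of line bundles
on $X$ and $Y$. The divisor contains no fiber. Thus we have
nondegenerate morphisms $u:X\to\PP^N$ and $v:Y\to\PP^N$, given by
base-point-free series of degrees $r+a$ and $b+1$.

If $u$ is inseparable, we factor it through Frobenius and replace $X$ by
the corresponding twist. Since $\Delta$ has multiplicity one, it descends
to a Frobenius graph, and $r,a$ are divided by the same power of $p$.
The divisors $T_x$ do not change, and neither do $b$, $b(R_1)$, $m_C$
and $\alpha_C$. We may therefore assume that $u$ is separable. We still
have $a<r$, and Lemma~\ref{lem:corr}(i) with $\|R\|^2=2gr$ still gives
\begin{equation}\label{eq:upper}
 b\le\sum e_C^2b_C\le(1+o(1))\,r.
\end{equation}

The map $v$ is separable because $T_x$ has a simple point. Suppose that
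$u$ or $v$ has degree $\delta$ onto its image. Then $B$ descends to that
image in the corresponding variable. The pullback of the image of
$\Delta$ is contained in $\Delta+R$ and has degree $r\delta$ over $Y$.
Since $a<r$, both $u$ and $v$ are birational onto their images.

\subsection{The second surface}

From now on, put $D=b+1=O(q)$ and $\tau=D^2/g=O(\sigma)$. We reuse the
letters $S,T,Z$ for objects attached to $v(Y)$.

\begin{lemma}\label{lem:second}
There is a normal projective surface $V$ with a finite morphism to
$\PP^N$, birational onto its image, with the following properties.
Write $Z$ for the hyperplane class.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item The image contains $v(Y)$ and is smooth at its generic point. The
curve $Y_0\subset V$ above $v(Y)$ satisfies
\[
 Y_0^2\ge2g-O(\sigma q),\qquad Z^2\le D^2/Y_0^2=O(\sigma).
\]
\item The divisor $T\subset V\times X$ defined by $\sum u_i(x)z_i=0$ is
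integral and finite over $V$. Its general fiber $Z_x\subset V$ is
integral.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a linear form $\ell_0$, and apply Proposition~\ref{prop:surface} to
the functions $\ell/\ell_0$ on $Y$, where $\ell$ is a general linear
form. By Castelnuovo's bound, $N=O(\tau)$. A rational function on $S$
which vanishes on $\nu(Y)$ and whose polar divisor has $H$-degree less
than $2D$ is zero. As $\tau^2=o(D)$, the extensions of the functions
$\ell/\ell_0$, including the two coordinates of $\pi$, depend linearly
on $\ell$. They define a map $S\dashrightarrow\PP^N$, birational onto
its image, which extends $v$.

The hyperplane class has $H$-degree at most $4\tau$, and hence degree at
most $4\tau D$ on $\nu(Y)$. Blow up the base points. At each step, the
increase of $K_S\cdot\nu(Y)$ is at most the decrease of this degree. We
obtain a morphism $S\to\PP^N$ with $\nu(Y)^2\ge2g-O(\tau D)$. By the
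Hodge index theorem, its image has degree $O(\tau)$. The singular curve
of the image has degree $O(\tau^2)<D$, so it does not contain $v(Y)$.
Let $V$ be the normalization of the image. Contraction does not decrease
self-intersection, and~(i) follows.

The map $T\to V$ is finite because $u$ is nondegenerate. Consider the
pullback of $T$ to $S\times X$. Each component dominates both factors,
so its fibers move in $S$ and meet the nef and big curve $\nu(Y)$.
A component not containing $\Delta$ would thus restrict to a nonzero
correspondence $R'\le R$, whose transpose factors through $\Pic^0(S)$.
Then~\eqref{eq:norms} gives $\|R'\|^2=O(\sigma^3)\,b(R')$, contrary to
Lemma~\ref{lem:corr}(i). As $\Delta$ has multiplicity one, $T$ is
integral. Its generic fiber over $X$ has the smooth rational point
$\Delta$, and is therefore geometrically integral.
\end{proof}

Let $F$ be the class of a fiber of $V\times X\to X$, so that
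$T\equiv Z+(r+a)F$. The $x$-derivative of the equation of $T$ is a
section of $\OO_T(T+K_X)$. It is nonzero because $u$ is separable, and it
vanishes on $\Delta$ because $\Delta\to Y$ is inseparable. Pushing its
zero cycle forward to $V$, we obtain an effective divisor $Y'$ with
\begin{equation}\label{eq:envelope}
 rY_0+Y'\equiv(2g-2+2r+2a)Z.
\end{equation}

\subsection{Descent to a finite field}

\begin{lemma}\label{lem:Gamma}
We have $R=\Gamma+R_1$, where $\Gamma$ is the graph of a purely
inseparable morphism $Y\to X$ of degree $r$. Moreover,
\begin{gather}
 a(R_1)=b(R_1)=O(\sigma),\qquad \Delta\cdot R_1=\Gamma\cdot R_1,
 \label{eq:symmetry}\\
 Y_0^2=2g+O(\sigma q),\qquad Y'\cdot Z=O(\sigma^2q).\label{eq:residual}
\end{gather}
\end{lemma}
\begin{proof}
There is a large component, since $b(R_1)=o(b)$. Fix a general $y\in Y$.
Two points $(x,y)\ne(x',y)$ on large components would give distinct
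integral curves $Z_x,Z_{x'}$, both with contact at least $b/100$ with
$Y_0$ at $y$. This is impossible, as $Z^2=o(b)$. Hence there is exactly
one large component $\Gamma$, and $\alpha_\Gamma=1$. It is separable over
$Y$, so it is the graph of a purely inseparable morphism $Y\to X$. Let
$r'$ be the degree of this morphism and let $e=e_\Gamma$. Then
$er'=(1-o(1))b$.

Intersecting~\eqref{eq:envelope} with the nef curve $Y_0$ gives
\begin{equation}\label{eq:Y0}
 rY_0^2\le(2g+4r)D.
\end{equation}
Thus $r\le(1+o(1))b$. Together with~\eqref{eq:upper}, this yields
\[
 e^2r'\le(1+o(1))\,r\le(1+o(1))\,er'.
\]
Hence $e=1$. Both $r$ and $r'$ are powers of $p$, so $r'=r$.

Use $\Gamma$ to identify $Y^{(r)}$ with $X$. For a correspondence $C$ on
$X\times Y$, let $C^*$ be the transpose of $C^{(r)}\subset Y\times X$.
This operation preserves intersection numbers, exchanges the two
degrees, and exchanges $\Delta$ and $\Gamma$. Therefore $R_1-R_1^*$
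induces zero. Both degrees of $R_1$ are $O(\sigma^2)$, so
Lemma~\ref{lem:corr}(i) and~\eqref{eq:small} give $R_1=R_1^*$. This
proves~\eqref{eq:symmetry}.

Now $D=r+O(\sigma)$ and $g\le D^2$. The first estimate
in~\eqref{eq:residual} follows from~\eqref{eq:Y0} and
Lemma~\ref{lem:second}. Finally, \eqref{eq:envelope} gives
\[
 Y'\cdot Z\le\bigl(2g+O(q)\bigr)\frac{D^2}{Y_0^2}-rD
 =D(D-r)+O(\sigma^2q)=O(\sigma^2q).\qedhere
\]
\end{proof}

\subsection{The small components}

\begin{proposition}\label{prop:no-small}
We have $R_1=0$.
\end{proposition}
\begin{proof}
Let $\tilde T$ be the normalization of $T$, with finite morphism
$\rho:\tilde T\to V$. We regard correspondences as curves in
$Y_0\times X$. The surface $T$ is smooth at the generic points of
$\Delta$ and $\Gamma$. Write $\tilde\Delta,\tilde\Gamma$ for the curves
above them. Then
\[
 \rho^*Y_0=\tilde\Delta+\tilde\Gamma+\tilde R,
\]
where $\tilde R$ is effective with pushforward $R_1$. The $x$-derivative
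of the equation of $T$ defines a Cartier divisor
$\Pi=\tilde\Delta+\Pi'$ on $\tilde T$, with $\Pi'$ effective.
By~\eqref{eq:residual}, we have $\Pi'\cdot Z=O(\sigma^2q)$, and
$\Pi'\cdot F\le\Pi\cdot F=O(\sigma)$. Subtraction gives
\begin{equation}\label{eq:Gamma}
 \tilde\Gamma=(\rho^*Y_0-\Pi)+\Pi'-\tilde R.
\end{equation}

\smallskip\noindent\emph{Auxiliary divisors.}
Let $C$ be a component of $R_1$, and put $w_C=a_C+b_C$. Thus
$\sum e_Cw_C=O(\sigma)$. A general pencil of hyperplanes
$(\ell_1:\ell_2)$ pushes $C$ forward to a divisor on $\PP^1\times X$.
This divisor is given by a binary form of degree $b_C$, with
coefficients in a line bundle of degree $Da_C$. Substituting
$\ell_1,\ell_2$ in the form gives a nef effective Cartier divisor
\[
 L_C\equiv b_CZ+Da_CF
\]
on $\tilde T$, which contains every point above $C$. For two components,
\begin{equation}\label{eq:LL}
 L_C\cdot L_{C'}=O(\sigma q\,w_Cw_{C'}).
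\end{equation}

First fix one such divisor $L^0_C$ for every $C$. Then
$\tilde R\le\sum e_CL_C^0$. Next take a second general pencil, and write
\[
 L_C=C^\circ+L',
\]
where $C^\circ$ is the part lying above $C$. Its pushforward is $\mu C$
with $\mu\ge1$. Intersecting with $F$ gives $\mu=O(\sigma)$. The map
$\tilde T\to\PP^N\times X$ is finite, and a general pencil separates a
given point from finitely many others. Thus a given curve which does not
lie above $C$ is not contained in $L_C$. We may therefore assume that
$L'$ has no component in common with $\Pi'$, $\tilde\Gamma$ or any
$L^0_{C'}$.

\smallskip\noindent\emph{The intersection with $\tilde\Gamma$.}
We intersect the three terms of~\eqref{eq:Gamma} with $C^\circ$. The
divisor $\Pi$ has class $T+(2g-2)F$, and $T$ is nef. By the projection
formula and~\eqref{eq:residual},
\[
 (\rho^*Y_0-\Pi)\cdot C^\circ
 \le\mu\bigl(a_CY_0^2-(2g-2)b_C\bigr)
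 =\mu(2g-2)(a_C-b_C)+O(\sigma^2q\,w_C).
\]
Since $\Pi'\cdot L'\ge0$, we have
\[
 \Pi'\cdot C^\circ\le\Pi'\cdot L_C=O(\sigma^2q\,w_C).
\]
Finally, nefness and~\eqref{eq:LL} give
\[
 -\tilde R\cdot C^\circ\le\tilde R\cdot L'
 \le\sum e_{C'}L^0_{C'}\cdot L'
 \le\sum e_{C'}L^0_{C'}\cdot L_C=O(\sigma^2q\,w_C).
\]
Hence
\begin{equation}\label{eq:key}
 0\le\tilde\Gamma\cdot C^\circ
 \le\mu(2g-2)(a_C-b_C)+O(\sigma^2q\,w_C).
\end{equation}

By Lemma~\ref{lem:corr}(ii), $a_C/b_C$ is an integral power of $p$. As
$\sigma^2q=o(g)$, inequality~\eqref{eq:key} excludes $a_C<b_C$.
By~\eqref{eq:symmetry}, it follows that $a_C=b_C$ for every $C$. Both
projections of $C$ are then separable, and
$\tilde\Gamma\cdot C^\circ=O(\sigma^2q\,b_C)$.

\smallskip\noindent\emph{The intersection on $X\times Y$.}
Distinct points of $\Gamma\cap C$ give distinct points of
$\tilde\Gamma\cap L_C\cap L_C^0$. At most
$L'\cdot L_C^0=O(\sigma^2q\,b_C)$ of them lie on $L'$. At each of the
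others, $C^\circ$ agrees with the Cartier divisor $L_C$, so the point
contributes at least one to $\tilde\Gamma\cdot C^\circ$. Thus
$\#(\Gamma\cap C)=O(\sigma^2q\,b_C)$.

At each point, $\Gamma$ has contact $r>b_C$ with the fiber of
$X\times Y\to X$. Its local intersection number with $C$ therefore
equals that of the fiber. It follows that
$\Gamma\cdot C-\#(\Gamma\cap C)$ is at most the degree of the
discriminant of $C\to X$. By~\eqref{eq:adjunction}, this degree is
\[
 2p_a(C)-2-(2g-2)b_C\le4d\,b_C^2.
\]
We conclude that $\Gamma\cdot C=o(g)\,b_C$. By~\eqref{eq:symmetry},
\[
 (\Delta+\Gamma)\cdot R_1=o(g)\,b(R_1).
\]
On the other hand, $\Delta+\Gamma+R_1$ is nef, since it is the divisor
of $B$. Lemma~\ref{lem:corr}(i) gives
\[
 (\Delta+\Gamma)\cdot R_1\ge-R_1^2\ge(2-o(1))\,g\,b(R_1).
\]
Hence $R_1=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structural}]
Let $\Phi:X\to X$ be the composite of the morphisms with graphs $\Delta$
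and $\Gamma$. It is purely inseparable of degree $r^2$, so it gives an
isomorphism $X^{(r^2)}\simeq X$. By Lang's theorem, applied to the
tricanonical embedding, $X$ has a model over $\F_{r^2}$ with Frobenius
morphism $\Phi$. By Propositions~\ref{prop:exact}
and~\ref{prop:no-small}, the class of
\[
 rP+\Phi(P)
\]
does not depend on $P$. Thus Frobenius acts on the Jacobian as $-r$, and
the model has $r^2+1+2gr$ rational points. We have $r<2q$, and the
conclusion passes to the original twist of $X$.
\end{proof}

\section{Curves with Cartier operator of small rank}\label{sec:application}

We use two results of Ma and Wang. For $r\ge125$, every maximal curve
over $\F_{r^2}$ of genus greater than
\[
 g_*(r)=\tfrac12\bigl(r^{5/3}-2r+r^{2/3}\bigr)
\]
is a Galois quotient of $\He_r$ \cite[Theorem~A(ii)]{MW}. For every
$\varepsilon>0$, the Galois quotients of $\He_r$ have
$O_\varepsilon(r^\varepsilon)$ distinct genera \cite[Theorem~23.1]{MW}.

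\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a reduced divisor $E_0$ of degree $m$ on which no nonzero
differential in the image of $\Ca^n$ vanishes. The operator $\Ca^n$ maps
$H^0(K_X-qE_0)$ into $H^0(K_X-E_0)$, so it is zero on the first space.
If $\omega$ has order exactly $q-1$ at a point, then $\Ca^n\omega$ is
nonzero at that point. Thus Theorem~\ref{thm:structural} applies with
$E=qE_0$, and $X$ has a maximal model over $\F_{r^2}$ with $r<2q$. Both
$r$ and $q$ are powers of $p$, so $r\mid q$.

Write $r=p^j$. By~\cite[Theorem~3.3]{GT}, $\Ca^j=0$, and hence $m=0$.
Re's bound $2g\le r(r-1)$ gives $r\ge125$ when $c$ is large. Since
$g>g_*(r)$, the curve is a Galois quotient of $\He_r$.
\end{proof}

\begin{corollary}\label{cor:consequences}
There is an absolute constant $c$ for which the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item If $\Ca$ has rank $m\ge1$, then $g<c(m+1)^2p^{5/3}$.
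\item Suppose that $g\ge cq^{5/3}$, where $q=p^n$. Then $\Ca^n=0$ if and
only if $X$ is a Galois quotient of $\He_r$ for some $r\mid q$. There
are finitely many such curves, all supersingular, and they have
$O_\varepsilon(q^\varepsilon)$ distinct genera.
\item If a general point of $X$ has a positive Weierstrass non-gap at
most $(g/c)^{3/5}$, then $X$ is a Galois quotient of a Hermitian curve.
\end{enumerate}
\end{corollary}
\begin{proof}
Part~(i) is the case $n=1$ of Theorem~\ref{thm:main}. A Galois quotient
of $\He_r$ of genus at least two has a maximal model over $\F_{r^2}$.
Hence~(ii) follows from Theorem~\ref{thm:main},
\cite[Theorem~3.3]{GT} and the count of genera recalled above. For~(iii),
apply Theorem~\ref{thm:structural} with $E=0$ and with $q$ equal to the
non-gap, and then use~\cite[Theorem~A(ii)]{MW}.
\end{proof}

In particular, for fixed $m$ the quadratic order of~\eqref{eq:Re} is
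attained only when $m=0$.

\begin{remark}\label{rem:sharp}
The exponent $5/3$ in Theorem~\ref{thm:main} is optimal in every
characteristic. Let $q=s^3$, where $s>2$ is a power of $p$. The
Giulietti--Korchm\'aros curve~\cite{GK} is maximal over $\F_{q^2}$, so
it satisfies $\Ca^n=0$, and it has genus $g_*(q)$. It is not covered by
$\He_q$, even over $k$; see~\cite{GK} and~\cite[Lemma~2.2]{MW}. On a
Galois quotient of $\He_r$, the integer $r$ is a non-gap at every point.
The Giulietti--Korchm\'aros curve has a point whose least positive
non-gap is $s^3-s^2+s>q/2$, so it is not such a quotient for a proper
divisor $r$ of $q$ either. We do not know the best exponent for the
existence of a maximal model alone.
\end{remark}

\end{document}
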